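\documentclass[letterpaper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\fK}{\mathbb{K}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Tr}{Tr}

\title{Weight systems from symplectic Lie pairs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Voglaire and Xu attached to every symplectic Lie pair $(L,A,\omega)$ a weight system on trivalent diagrams with values in the cohomology of $A$.
We derive their theorem from one vanishing lemma for Atiyah classes, applied to the identity of $L/A$, to $\omega$, and to the Atiyah class itself.
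The proof is self-contained, works with an arbitrary connection extending the $A$-action, and only requires $\omega$ to be non-degenerate and $A$-invariant.
\end{abstract}

\tableofcontents

\section{Introduction}

Rozansky and Witten \cite{RW} used the curvature of a hyper-K\"ahler manifold to assign weights to trivalent diagrams.
These weights satisfy the AS and IHX relations, so they can be combined with the LMO invariant \cite{LMO} to give finite-type invariants of integral homology 3-spheres.
Kontsevich \cite{Ko} and Kapranov \cite{Ka} extended the construction to holomorphic symplectic manifolds, and Kapranov expressed the weights through the Atiyah class.
Further developments can be found in \cite{Sa,RoW,QZ}.

Chen, Sti\'enon, and Xu \cite{CSX} defined Atiyah classes for any pair of Lie algebroids $A\subset L$.
Voglaire and Xu \cite[Theorem 5.12]{VX} then proved that a symplectic structure $\omega$ on such a pair yields a weight system taking diagrams with $2k$ vertices to $H^{2k}(A)$.
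Their proof constructs torsion-free and then symplectic connections to obtain a totally symmetric Atiyah cocycle.
It quotes a Jacobi identity up to coboundary from \cite{CSX}, and it evaluates the diagrams I, H, and X one by one.

The proof given here needs none of these steps.
It rests on the following fact (Lemma~\ref{lem:vanishing}): the Atiyah class $\alpha_E$ of an $A$-module $E$ satisfies
\[
  \alpha_E\cdot c=0\qquad\text{for every }c\in H^q(A,\Lambda^p(L/A)^*\otimes E).
\]
This is the formula $d_\nabla^2=R$, evaluated with $q+1$ arguments in $A$.
For $c=\id_{L/A}$ and $c=\omega$, it says that the Atiyah class of the pair is totally symmetric.
For $c$ equal to that class, it is the IHX relation.
No sign has to be computed in the last step, because the three diagrams differ by an even permutation of flags.
From \cite{CSX,VX} we take only definitions.

The closest earlier argument is that of Roberts and Willerton \cite[Sec.~2]{RoW} for complex manifolds, which builds on \cite[Sec.~2]{Ka}.
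They prove the two symmetries and the Jacobi identity up to coboundaries, by three curvature computations, and they do not use $d\omega=0$.
The idea of applying the curvature to $\omega$ and to the Atiyah cocycle comes from these papers.
For $p=0$, our lemma is a form of the naturality of the Atiyah class (see \cite{Ma,RoW,CLX}; related vanishing results are \cite[Prop.~2.3.2]{Ka} and \cite{BSSX}).
The computations in \cite[Sec.~2]{RoW} use the decomposition of forms into types and Hermitian connections, and a general Lie pair has neither.
We use instead the Hochschild--Serre filtration \cite{HS}, in terms of which Bandiera, Lepri, and Manetti \cite{BLM} describe the Atiyah classes of Lie pairs.
Our contribution is to observe that, in this setting, all three identities are cases of one lemma with a proof of a few lines.

Section~\ref{sec:prelim} sets up notation and recalls Atiyah classes, and Section~\ref{sec:symplectic} recalls symplectic Lie pairs.
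Section~\ref{sec:atiyah} contains the lemma and its three applications.
Section~\ref{sec:weights} proves the theorem, and then treats chord diagrams by the same method.

\section{Preliminaries}
\label{sec:prelim}

Let $(L,A)$ be a \textbf{Lie pair} over $\fK=\mathbb R$ or $\mathbb C$: a Lie algebroid $L\to M$ with anchor $\rho$, and a Lie subalgebroid $A\to M$.
Put $B=L/A$, and let $\pr:L\to B$, $l\mapsto\ol l$, be the projection.
The letters $a$ and $l$ always stand for sections of $A$ and $L$.

An $L$-connection $\nabla$ on a vector bundle $E$ acts on $\Omega^\bullet(L,E)=\Gamma(\Lambda^\bullet L^*\otimes E)$ by
\begin{equation}
\label{eq:koszul}
\begin{split}
  (d_\nabla\eta)(l_0,\dots,l_n)
  ={}&\sum_i(-1)^i\nabla_{l_i}\bigl(\eta(l_0,\dots,\hat l_i,\dots,l_n)\bigr)\\
  &+\sum_{i<j}(-1)^{i+j}\eta([l_i,l_j],l_0,\dots,\hat l_i,\dots,\hat l_j,\dots,l_n).
\end{split}
\end{equation}
Its curvature is $R(l_0,l_1)=[\nabla_{l_0},\nabla_{l_1}]-\nabla_{[l_0,l_1]}$.
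The operator $d_\nabla^2$ is $\Omega^\bullet(L)$-linear, equals $R$ on sections, and commutes with $d_\nabla$.
This gives the usual identities
\[
  d_\nabla^2\eta=R\wedge\eta,\qquad d_\nabla R=0 .
\]

An \textbf{$A$-module} is a vector bundle $E$ with a flat $A$-connection $\nabla^A$.
Formula \eqref{eq:koszul} for $A$ defines a differential $\partial^A$ on $\Omega^\bullet(A,E)$, with cohomology $H^\bullet(A,E)$.
For the trivial line bundle we write $H^\bullet(A)$.
The bundle $B$ is an $A$-module through $\nabla^A_a\ol l=\ol{[a,l]}$, and duals and tensor products of modules are modules.
Module maps induce maps in cohomology.
The wedge product of forms induces a cup product
\[
  H^q(A,E)\otimes H^{q'}(A,E')\to H^{q+q'}(A,E\otimes E'),
\]
which is graded commutative up to the exchange of $E$ and $E'$.

Every $A$-module has an $L$-connection that \textbf{extends the $A$-action}, meaning that $\nabla_a=\nabla^A_a$.
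Indeed, take a bundle projection $P:L\to A$ and an ordinary connection $\nabla^0$, and set $\nabla_l=\nabla^A_{Pl}+\nabla^0_{\rho(l-Pl)}$.

\begin{defn}
For an $A$-module $E$, put $C^{p,q}(E)=\Omega^q(A,\Lambda^pB^*\otimes E)$.
A form $\eta\in\Omega^{p+q}(L,E)$ \textbf{lifts} $c\in C^{p,q}(E)$ if
\[
  \eta(a_1,\dots,a_q,l_1,\dots,l_p)=c(a_1,\dots,a_q)(\ol{l_1},\dots,\ol{l_p})
\]
for all $a_i$ and $l_j$.
\end{defn}

Such a form determines $c$, and it vanishes whenever $q+1$ of its arguments lie in $A$.
Conversely, a $(p+q)$-form with this vanishing property lifts an element of $C^{p,q}(E)$.
Every $c$ has a lift: pull back its factors $\Lambda^qA^*$ and $\Lambda^pB^*$ by $P$ and $\pr$, and take their wedge product.

\begin{lem}
\label{lem:lift}
Let $\nabla$ extend the $A$-action on $E$.
If $\eta$ lifts $c\in C^{p,q}(E)$, then $d_\nabla\eta$ lifts $\partial^Ac\in C^{p,q+1}(E)$.
\end{lem}

\begin{proof}
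Expand $(d_\nabla\eta)(a_0,\dots,a_q,l_1,\dots,l_p)$ by \eqref{eq:koszul}.
The terms containing $\nabla_{l_j}$ or $[l_j,l_{j'}]$ vanish, since in them $\eta$ has $q+1$ arguments in $A$.
The terms containing $\nabla_{a_i}$ or $[a_i,l_j]$ add up to
\[
  \sum_i(-1)^i\Bigl(\nabla^A_{a_i}\bigl(c(a_0,\dots,\hat a_i,\dots,a_q)\bigr)\Bigr)(\ol{l_1},\dots,\ol{l_p}).
\]
With the terms containing $[a_i,a_{i'}]$, this gives $(\partial^Ac)(a_0,\dots,a_q)(\ol{l_1},\dots,\ol{l_p})$.
\end{proof}

Let $\nabla$ extend the $A$-action on $E$.
Its curvature $R$ vanishes on $A\times A$, so it lifts an element $R^\nabla_E\in C^{1,1}(\End E)$.
This is a cocycle, by Lemma~\ref{lem:lift} and $d_\nabla R=0$.
Any other extension is $\nabla+\phi$, where $\phi$ lifts some $\ol\phi\in C^{1,0}(\End E)$.
Its curvature $R+d_\nabla\phi+\phi\wedge\phi$ lifts $R^\nabla_E+\partial^A\ol\phi$.
Hence the \textbf{Atiyah class} \cite{CSX}
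\[
  \alpha_E=[R^\nabla_E]\in H^1(A,B^*\otimes\End E)
\]
does not depend on $\nabla$.
We write $\alpha=\alpha_B\in H^1(A,B^*\otimes B^*\otimes B)$.
It is represented by $a\mapsto\bigl((\ol l,b)\mapsto R(a,l)b\bigr)$.

\section{Symplectic Lie pairs}
\label{sec:symplectic}

\begin{defn}[\cite{VX}]
The triple $(L,A,\omega)$ is a \textbf{symplectic Lie pair} if $\omega\in\Gamma(\Lambda^2B^*)$ is non-degenerate and $d_L(\pr^*\omega)=0$.
Here $d_L$ is the operator \eqref{eq:koszul} for the trivial line bundle, with $\nabla_l=\rho(l)$.
\end{defn}

The form $\pr^*\omega$ lifts $\omega$, so Lemma~\ref{lem:lift} gives $\partial^A\omega=0$.
We use closedness nowhere else.
From now on, $\omega$ is any non-degenerate section of $\Lambda^2B^*$ with $\partial^A\omega=0$.

Define $\omega^\flat:B\to B^*$ and the skew-symmetric pairing $\omega^{-1}$ on $B^*$ by
\begin{equation}
\label{eq:inverse}
  \omega^\flat(b)=\omega(b,\cdot),\qquad \omega^{-1}(\omega^\flat b,\xi)=\xi(b).
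\end{equation}
Both are module maps. We set
\[
  \tilde\alpha=(\id\otimes\id\otimes\omega^\flat)\circ\alpha\in H^1(A,(B^*)^{\otimes3}).
\]

\section{Atiyah classes}
\label{sec:atiyah}

\subsection{A vanishing lemma}

Let $E$ be an $A$-module and $c\in H^q(A,\Lambda^pB^*\otimes E)$.
We denote by $\alpha_E\cdot c$ the image of $\alpha_E\cup c$ under the module map
\[
  B^*\otimes\End E\otimes\Lambda^pB^*\otimes E\to\Lambda^{p+1}B^*\otimes E,
  \qquad \beta\otimes X\otimes\xi\otimes e\mapsto(\beta\wedge\xi)\otimes Xe .
\]

\begin{lem}
\label{lem:vanishing}
For all such $E$ and $c$, we have $\alpha_E\cdot c=0$.
\end{lem}

\begin{proof}
Let $\nabla$ extend the $A$-action, and let $\eta$ lift a cocycle representing $c$.
By Lemma~\ref{lem:lift}, $d_\nabla\eta$ lifts $0\in C^{p,q+1}(E)$.
So it vanishes whenever $q+1$ arguments lie in $A$, and therefore it lifts some $c'\in C^{p+1,q}(E)$.
By Lemma~\ref{lem:lift} again, $R\wedge\eta=d_\nabla(d_\nabla\eta)$ lifts $\partial^Ac'$.

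Evaluate $R\wedge\eta$ on $(a_0,\dots,a_q,l_0,\dots,l_p)$.
The terms with $R(a_i,a_j)$ vanish by flatness.
Those with $R(l_i,l_j)$ vanish because $\eta$ has $q+1$ arguments in $A$.
There remains
\[
  (-1)^q\sum_{i,j}(-1)^{i+j}R(a_i,l_j)\,\eta(a_0,\dots,\hat a_i,\dots,a_q,l_0,\dots,\hat l_j,\dots,l_p).
\]
The sum is the cocycle representing $\alpha_E\cdot c$, which thus equals $(-1)^q\partial^Ac'$.
\end{proof}

\subsection{Symmetries of the Atiyah class}

We write classes with tensor coefficients as multilinear expressions in variables $x_0,x_1,\dots$ of $B$.
The variables only label tensor factors.
Thus $\alpha(x_1,x_0)$ is the image of $\alpha$ under the exchange of its two factors $B^*$.
For $c\in H^q(A,(B^*)^{\otimes n})$, the expression $c(x_1,\dots,\alpha(x_0,x_i),\dots,x_n)$ is the image of $\alpha\cup c$ under the map that pairs the factor $B$ of $\alpha$ with the $i$th factor of $c$ and puts the other factors in the order $x_0,\dots,x_n$.

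A connection on $B$ with curvature $R$ induces one on $(B^*)^{\otimes n}$, whose curvature acts by inserting $-R$ in each argument in turn.
So Lemma~\ref{lem:vanishing}, for $E=(B^*)^{\otimes n}$ and $p=0$, reads
\begin{equation}
\label{eq:insertion}
  \sum_{i=1}^n c(x_1,\dots,\alpha(x_0,x_i),\dots,x_n)=0 .
\end{equation}

Let $Q\in H^2(A,(B^*)^{\otimes4})$ be obtained from $\tilde\alpha\cup\tilde\alpha$ by contracting the third and fourth of its six factors with $\omega^{-1}$.

\begin{prop}
\label{prop:symmetries}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item The class $\tilde\alpha$ is invariant under all permutations of its three factors.
\item $Q(x_0,x_1,x_2,x_3)+Q(x_0,x_2,x_3,x_1)+Q(x_0,x_3,x_1,x_2)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma~\ref{lem:vanishing} for $c=\id_B\in H^0(A,\Lambda^1B^*\otimes B)$ gives
\[
  \alpha(x_0,x_1)-\alpha(x_1,x_0)=0,
\]
so $\tilde\alpha$ is symmetric in its first two factors.
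Equation \eqref{eq:insertion} for $c=\omega$ gives
\[
  \omega(\alpha(x_0,x_1),x_2)+\omega(x_1,\alpha(x_0,x_2))=0,
\]
so $\tilde\alpha$ is symmetric in its last two factors. This proves (1).

By (1), equation \eqref{eq:insertion} for $c=\tilde\alpha$ can be written
\[
  \tilde\alpha(\alpha(x_0,x_1),x_2,x_3)+\tilde\alpha(\alpha(x_0,x_2),x_3,x_1)+\tilde\alpha(\alpha(x_0,x_3),x_1,x_2)=0 .
\]
This is (2), since $Q(x_0,x_1,x_2,x_3)=\tilde\alpha(\alpha(x_0,x_1),x_2,x_3)$ by \eqref{eq:inverse}.
\end{proof}

\section{Weight systems}
\label{sec:weights}

\subsection{Trivalent diagrams}

A \textbf{trivalent diagram} of order $k$ is a graph with $2k$ vertices, all trivalent, together with a cyclic order of the three flags (half-edges) at each vertex.
It has $3k$ edges and $6k$ flags.
It may be disconnected, and it may have loops and multiple edges.
Let $\mathcal T_k$ be the vector space spanned by the isomorphism classes of these diagrams.

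Suppose that an edge with flags $g,g'$ joins two distinct vertices of a diagram $\gamma$, whose cyclic orders are $(f_0,f_1,g)$ and $(g',f_2,f_3)$.
For a cyclic permutation $(h,i,j)$ of $(1,2,3)$, let $\gamma_{hij}$ be the diagram with the same flags and edges in which these two vertices are replaced by
\[
  (f_0,f_h,g)\qquad\text{and}\qquad(g',f_i,f_j).
\]

\begin{defn}
A linear map $w$ on $\mathcal T_k$ is a \textbf{weight system} of order $k$ if it satisfies
\begin{enumerate}[label=(\arabic*)]
\item the AS relation: $w$ changes sign when the cyclic order at one vertex is reversed;
\item the IHX relation: $w(\gamma_{123})+w(\gamma_{231})+w(\gamma_{312})=0$ for all $\gamma$ and $g,g'$ as above.
\end{enumerate}
\end{defn}

Given AS, the second condition is the usual relation $w(\mathrm I)-w(\mathrm H)+w(\mathrm X)=0$.
Indeed, in the planar pictures, number the legs $f_0,\dots,f_3$ anticlockwise from the upper right.
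Then $\mathrm I=\gamma_{123}$ and $\mathrm X=\gamma_{231}$, while $\mathrm H$ is $\gamma_{312}$ with one cyclic order reversed.

\begin{defn}
A \textbf{labelling} of $\gamma$ is a pair $\lambda=(\nu,\epsilon)$ of bijections from the set of flags to $\{1,\dots,6k\}$, such that $\nu$ lists the flags vertex by vertex and $\epsilon$ lists them edge by edge.
Its \textbf{sign} is
\[
  s(\lambda)=(-1)^m\sign(\epsilon\circ\nu^{-1}),
\]
where $m$ is the number of vertices at which the order given by $\nu$ disagrees with the cyclic order.
The labelling is \textbf{admissible} if $s(\lambda)=1$.
\end{defn}

A labelling orders the vertices and orients the edges.
The condition $s(\lambda)=1$ is Kapranov's rule \cite[Lem.~5.3.2]{Ka} for these data to define the same orientation as the cyclic orders.
The admissible labellings are therefore exactly the choices (C1)--(C3) of \cite[Sec.~5.2]{VX}.
They exist, because reversing an edge changes $s(\lambda)$.

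\subsection{Weight systems}

For a labelling $\lambda=(\nu,\epsilon)$, let $\pi_\lambda$ be the automorphism of $(B^*)^{\otimes6k}$ that moves the factor in position $\nu(f)$ to position $\epsilon(f)$, for each flag $f$.
As in \cite{VX}, let $\Pi_\gamma$ be the average of the automorphisms that come from admissible labellings of $\gamma$.

\begin{thm}
\label{thm:main}
Let $(L,A,\omega)$ be a symplectic Lie pair, or more generally a Lie pair with a non-degenerate $A$-invariant 2-form $\omega$ on $L/A$.
For every $k$, the formula
\[
  w(\gamma)=(\omega^{-1})^{\otimes3k}\circ\Pi_\gamma\circ\tilde\alpha^{\cup2k}
\]
defines a weight system $w:\mathcal T_k\to H^{2k}(A)$, which depends only on $(L,A,\omega)$.
\end{thm}

\begin{proof}
The formula applies module maps to a canonical class, so it defines a canonical element of $H^{2k}(A)$.
For $k=0$ there are no relations to check. Let $k\geq1$, and for any labelling $\lambda$ of $\gamma$ put
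\[
  w_\lambda=(\omega^{-1})^{\otimes3k}\circ\pi_\lambda\circ\tilde\alpha^{\cup2k}.
\]

\medskip
\textbf{Step 1.} \emph{For every labelling $\lambda$, we have $w(\gamma)=s(\lambda)\,w_\lambda$.}

Any two labellings are related by the following four moves, and each move multiplies $s(\lambda)$ and $w_\lambda$ by the same sign.
\begin{center}
\begin{tabular}{l|c|l|l}
Exchange of & Sign & Reason for $s(\lambda)$ & Reason for $w_\lambda$\\ \hline
two flags at a vertex, in $\nu$ & $+$ & one transposition, $m\mapsto m\pm1$ & Prop.~\ref{prop:symmetries}(1)\\
two vertices, in $\nu$ & $-$ & three transpositions & $\tilde\alpha$ has degree one\\
the flags of an edge, in $\epsilon$ & $-$ & one transposition & $\omega^{-1}$ is skew\\
two edges, in $\epsilon$ & $+$ & two transpositions & scalars commute
\end{tabular}
\end{center}
So $s(\lambda)w_\lambda$ is independent of $\lambda$.
Averaging over the admissible automorphisms shows that it equals $w(\gamma)$.

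\medskip
\textbf{Step 2.} \emph{The AS relation holds.}

Reversing the cyclic order at one vertex, with $\lambda$ fixed, changes the sign of $s(\lambda)$ and does not affect $w_\lambda$.

\medskip
\textbf{Step 3.} \emph{The IHX relation holds.}

The three diagrams $\gamma_{hij}$ have the same edges. Label them with one and the same $\epsilon$, in which $g$ precedes $g'$.
For $\gamma_{hij}$, let $\nu$ begin with
\[
  f_0,\ f_h,\ g,\ g',\ f_i,\ f_j,
\]
and continue in the same way for all three diagrams.
These lists differ by 3-cycles and give the same $m$, so the three labellings have the same sign $s$.
Carry out the contraction along the edge $\{g,g'\}$ first. By Step~1,
\[
  w(\gamma_{hij})=s\cdot\kappa\bigl(Q(x_0,x_h,x_i,x_j)\cup\tilde\alpha^{\cup(2k-2)}\bigr).
\]
Here $x_n$ labels the factor of the flag $f_n$, and $\kappa$ is the contraction along the other $3k-1$ edges.
The module map $\kappa$ is the same for the three diagrams.
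Hence the three weights add up to zero, by Proposition~\ref{prop:symmetries}(2).
\end{proof}

\subsection{Chord diagrams}

Lemma~\ref{lem:vanishing} also gives the version for knots, which is sketched in \cite[Sec.~5.3]{VX}.
Let $E$ be an $A$-module.
Contracting the two factors $B^*$ of $\alpha_E\cup\alpha_E$ with $\omega^{-1}$ gives a class
\[
  K\in H^2(A,\End E\otimes\End E).
\]
It is symmetric in its two factors, since $\alpha_E$ has degree one and $\omega^{-1}$ is skew.

Let $D$ be a chord diagram with $k$ chords on an oriented circle.
Number the endpoints so that the chords are $\{1,2\},\{3,4\},\dots$, and let $i_1,\dots,i_{2k}$ be the numbers read around the circle.
Define $w_E(D)\in H^{2k}(A)$ as the image of $K^{\cup k}$ under
\[
  X_1\otimes\dots\otimes X_{2k}\mapsto\Tr(X_{i_1}\cdots X_{i_{2k}}).
\]
This does not depend on the choices, because the trace is cyclic and $K$ is symmetric and of even degree.
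It is the contraction described in \cite{VX}, with signs fixed by multiplying the classes $\alpha_E$ chord by chord.

\begin{prop}
The map $w_E$ satisfies the 4T relation.
That is, if $D_1,\dots,D_4$ differ only in that the endpoint $2$ lies just before $3$, just after $3$, just before $4$, and just after $4$, respectively, then
\[
  w_E(D_1)-w_E(D_2)+w_E(D_3)-w_E(D_4)=0 .
\]
\end{prop}

\begin{proof}
The alternating sum is the image of $K^{\cup k}$ under a module map which, on the first four factors, factors through
\[
  \mu(X_1\otimes X_2\otimes X_3\otimes X_4)=X_1\otimes\bigl([X_2,X_3]\otimes X_4+X_3\otimes[X_2,X_4]\bigr).
\]
The curvature of the induced connection on $E'=\End E\otimes\End E$ acts by the commutator on each factor.
So $\mu(K\cup K)$ is the contraction with $\omega^{-1}$ of $\alpha_E\cup(\alpha_{E'}\cdot K)$.
This is zero by Lemma~\ref{lem:vanishing}.
\end{proof}

This is the argument for metric Lie algebras, with Lemma~\ref{lem:vanishing} in place of the invariance of the Casimir element.
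As in \cite{VX}, the 1T relation is then imposed by Bar-Natan's combinatorial projection \cite[Sec.~3.2.2 and Ex.~3.16]{BN}, which turns any solution of 4T into one that vanishes on diagrams with an isolated chord.

\end{document}
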